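\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{List}[thm]{List}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}

\title[Log-canonical pairs with $(K_X+\Delta)^2=1$]
{A short classification of Gorenstein log-canonical pairs with
$(K_X+\Delta)^2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franciosi, Pardini and Rollenske that
there are four types of log-canonical surface pairs $(X,\Delta)$ with $\Delta>0$
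and $K_X+\Delta$ ample, Cartier and of square $1$. It rests on Riemann--Roch and
the classical theory of ruled surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli spaces of surfaces of general type are compactified by the stable
surfaces of Koll\'ar and Shepherd-Barron \cite{KSB}. A non-normal stable surface
is studied through its normalisation, which together with the conductor forms a
log-canonical pair (see \cite[Ch.~5]{Kollar}). For Gorenstein stable surfaces
with $K^2=1$ these pairs are controlled by the following result of Franciosi,
Pardini and Rollenske.

\begin{thm}[{\cite[Thm.~1.1]{FPR}}]\label{thm:pairs}
Suppose that $(X,\Delta)$ is a two-dimensional log-canonical pair, that
$\Delta>0$, and that $K_X+\Delta$ is an ample Cartier divisor with
$(K_X+\Delta)^2=1$.

Then $(X,\Delta)$ is of type $(P)$, $(dP)$, $(E_-)$ or $(E_+)$, as defined in
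List~\ref{list}.
\end{thm}

We know of two earlier routes to this statement. The proof in \cite[\S2]{FPR}
studies the linear system $|K_X+\Delta|$ and its members. It uses
Kawamata--Viehweg vanishing, Kodaira's list of elliptic fibres, an injectivity
theorem for $\mathrm{Pic}^0$, the structure of Jacobians of singular curves and
the classification of rank two bundles on an elliptic curve. Alternatively, one
can notice that $K_X+\Delta$ has sectional genus at most $1$ and turn to
adjunction theory \cite{Sakai,Fujita,Maeda}. There the classification is obtained
from the cone theorem and the description of extremal contractions (see
\cite[Cor.~6.1]{Andreatta}), and the elliptic scrolls and the boundary remain to
be identified afterwards.

Here we give a proof that uses none of these tools. As in \cite{FPR}, the minimal
resolution $\wt X$ is ruled. So it is either the plane or a $\pp^1$-bundle over a
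curve of genus $q$, blown up $n\ge0$ times. If $q=0$, one application of
Riemann--Roch shows that $X$ is a del Pezzo surface. If $q>0$, we write the
condition $(K_X+\Delta)^2=1$ in the form
\begin{equation}\label{eq:key}
 1=rd+2(q-1)d^2+\sum_{i=1}^n m_i(d-m_i),
\end{equation}
where $d$ is the degree of $K_X+\Delta$ on a fibre and $r$, $d$, $m_i$, $d-m_i$
are positive integers. This gives $q=d=1$ and $n=0$ in a single step. The types
$(E_-)$ and $(E_+)$ are then the split and the non-split extension of two line
bundles.

Some ingredients are borrowed. The set-up, the parity argument, the positivity of
$K_X+\Delta$ on both parts of a reducible fibre and the use of a rank two bundle
at the end come from \cite{FPR}. Proving that an adjoint divisor of degree zero
is trivial by finding a section is standard in adjunction theory \cite{Fujita},
and is also done in \cite{FPR}. The computation behind \eqref{eq:key} is of the
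kind that Hartshorne \cite{Ha69} used to bound the self-intersection of curves on
ruled surfaces. Our contribution is the observation that, applied to the class of
$K_X+\Delta$, it makes the study of the linear system unnecessary.

\subsection*{Notation and conventions}
Surfaces are irreducible, normal and projective over $\mathbb C$. For
log-canonical (lc) pairs we refer to \cite[Def.~2.34]{KM}. Linear equivalence is
written $\sim$, and $\pp(\ke)$ is the bundle of rank one quotients of $\ke$.

\section{Classification of pairs}

We first recall the four types from \cite{FPR}. Throughout, $E$ denotes an
elliptic curve.

\begin{List}\label{list}~
\begin{itemize}
\item[$(P)$] $\Delta$ is a quartic with at most nodes in $X=\pp^2$, and
$K_X+\Delta$ is the class of a line.

\item[$(dP)$] $X$ has at most canonical singularities, $-K_X$ is ample, $K_X^2=1$
and $\Delta\in|-2K_X|$.

\item[$(E_-)$] On $\wt X=\pp(\OO_E\oplus\OO_E(-x))$, where $x\in E$, let $C_0$ be
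the section of square $-1$ and $F$ the fibre over $x$. Contracting $C_0$ gives
$X$, which has a Gorenstein elliptic singularity of degree $1$. The boundary is
the image of a curve $\Delta_0\in|2(C_0+F)|$ that does not meet $C_0$, and the
pull-back of $K_X+\Delta$ is $C_0+F$.

\item[$(E_+)$] On $X=S^2E$ let $F$ be a fibre of the sum map $S^2E\to E$ and
$C_0$ the image of $\{0\}\times E$. Then $\Delta$ and $K_X+\Delta$ are
numerically equivalent to $3C_0-F$ and $C_0$, respectively. Equivalently,
$X=\pp(\ke)$ for the non-split extension $0\to\OO_E\to\ke\to\OO_E(0)\to0$, and
$|\OO_X(1)|=\{C_0\}$.
\end{itemize}
The arithmetic genus of $\Delta$ is $3$ for type $(P)$ and $2$ for the other
types.
\end{List}

We begin with two statements on ruled surfaces. The first is classical, and it is
the only classification theorem for surfaces that we use.

\begin{thm}\label{thm:ruled}
A smooth surface whose plurigenera all vanish is either $\pp^2$ or is obtained
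from a $\pp^1$-bundle over a smooth curve by $n\ge0$ blow-ups of points.
\end{thm}

This is Enriques' criterion for ruledness \cite[VI.17]{Beauville}, combined with
the description of minimal ruled surfaces \cite[III.10, V.10]{Beauville} and the
fact that $\pp^2$ blown up at a point is a $\pp^1$-bundle.

We also use the basic formulae for a $\pp^1$-bundle $a\colon S\to B$ over a curve
of genus $q$ \cite[Ch.~V.2]{Ha77}. One has $\chi(\OO_S)=1-q$ and $K_S^2=8(1-q)$,
and a divisor of degree $0$ on the fibres is numerically a multiple of a fibre.
If $H$ has degree $1$ on the fibres, then $\ke=a_*\OO_S(H)$ is a bundle of rank
$2$, and
\begin{equation}\label{eq:bundle}
 (S,H)\cong(\pp(\ke),\OO(1)),\qquad H^2=\deg\ke,\qquad
 K_S\sim-2H+a^*(K_B+\det\ke).
\end{equation}
A quotient line bundle $Q$ of $\ke$ defines a section of $a$ on which $H$
restricts to $Q$.

\begin{lem}\label{lem:scroll}
Let $a\colon S\to E$ be a $\pp^1$-bundle with fibre $F$. Let $H$ be a divisor
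with $H^2=HF=1$ which is the pull-back of an ample Cartier divisor under a
morphism $\varphi$. Then:
\begin{enumerate}
\item for some $x\in E$ the bundle $\ke=a_*\OO_S(H)$ is an extension
\begin{equation}\label{eq:ext}
 0\to\OO_E\to\ke\to\OO_E(x)\to0;
\end{equation}
\item if \eqref{eq:ext} does not split, then $(S,H)\cong(S^2E,C_0)$, the divisor
$H$ is ample and $h^0(H)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\deg\ke=1$, we have $\det\ke=\OO_E(x)$ for a point $x$, and $\ke$ has
a non-zero global section by Riemann--Roch. If $D\ge0$ is its divisor of zeros,
we get
\[ 0\to\OO_E(D)\to\ke\to\OO_E(x-D)\to0. \]
For $D=0$ this is \eqref{eq:ext}. For $D>0$ the quotient defines a section of $a$
on which $H$ has degree $\le0$. This curve is contracted by $\varphi$, so $H$ is
trivial on it, that is, $D\sim x$. As $H^1(\OO_E(x))=0$, we conclude that
$\ke\cong\OO_E\oplus\OO_E(x)$.

(ii) The space $\Ext^1(\OO_E(x),\OO_E)$ has dimension $1$, and $x$ can be moved
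to $0$ by a translation. Hence all non-split extensions give isomorphic pairs
$(S,H)$, and it suffices to see that $(S^2E,C_0)$ is one of them. The sum map is
a $\pp^1$-bundle with section $C_0$. The pull-back of $C_0$ to the double cover
$E\times E$ is the ample divisor $\{0\}\times E+E\times\{0\}$ of square $2$, so
$C_0$ is ample and $C_0^2=1$. Thus (i) applies to $(S^2E,C_0)$, and the extension
is non-split because ampleness excludes a quotient $\OO_E$. Finally, the
coboundary $H^0(\OO_E(x))\to H^1(\OO_E)$ of a non-split extension is non-zero by
Serre duality, so $h^0(\ke)=1$.
\end{proof}

From now on $(X,\Delta)$ is as in Theorem~\ref{thm:pairs} and
$\epsilon\colon\wt X\to X$ is the minimal resolution. We put
\[ K=K_{\wt X},\qquad L=\epsilon^*(K_X+\Delta)=K+\wt\Delta,\qquad r=-KL, \]
where $\wt\Delta$ is the sum of the strict transform $\Delta_0$ of $\Delta$ and
an $\epsilon$-exceptional divisor. Thus $L$ is nef, $L^2=1$, and the curves of
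$L$-degree $0$ are exactly the $\epsilon$-exceptional ones. Recall that the
intersection form on exceptional divisors is negative definite.

\begin{lem}\label{lem:basic}
With this notation:
\begin{enumerate}
\item $r$ is odd and positive;
\item if $Z$ is an effective divisor on $\wt X$ with $KZ<0$, then $LZ>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number $r+1=L(L-K)$ is even by Riemann--Roch. It equals
$L\wt\Delta=(K_X+\Delta)\Delta$, which is positive.

(ii) If $LZ=0$, every component $\Gamma$ of $Z$ is $\epsilon$-exceptional. Then
$\Gamma^2<0$ and, by minimality, $\Gamma$ is not a $(-1)$-curve. So
$K\Gamma\ge0$ by adjunction, and $KZ\ge0$.
\end{proof}

Since $L$ is nef and $KL<0$, all plurigenera of $\wt X$ vanish. In the next three
lemmas we assume $\wt X\not\cong\pp^2$. Then Theorem~\ref{thm:ruled} gives a
composition $\eta\colon\wt X\to S$ of $n\ge0$ blow-ups, where $S$ is a
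$\pp^1$-bundle over a curve $B$ of genus $q$. Let $F$ be a fibre of the induced
map $a\colon\wt X\to B$, so that $KF=-2$, and put $d=LF$.

\begin{lem}\label{lem:dP}
If $q=0$, then $r=1$ and $(X,\Delta)$ is of type $(dP)$.
\end{lem}

\begin{proof}
Since $(K+rL)L=0$, Riemann--Roch gives $\chi(K+rL)=\chi(\OO_{\wt X})=1$. Also
$h^2(K+rL)=h^0(-rL)=0$, so there is an effective divisor $Z\sim K+rL$. As $LZ=0$,
it is $\epsilon$-exceptional, and $Z^2=KZ\ge0$ by Lemma~\ref{lem:basic}(ii).
Hence $Z=0$, that is, $K\sim-rL$. Intersecting with $F$ gives $rd=2$, so $r=1$
because $r$ is odd.

Pushing forward, we find $-K_X\sim K_X+\Delta$. So $-K_X$ is ample and Cartier of
square $1$, and $\Delta\in|-2K_X|$. The exceptional divisor $K-\epsilon^*K_X$ is
linearly trivial, hence zero, so $X$ has at most canonical singularities.
\end{proof}

\begin{lem}\label{lem:key}
If $q>0$, then $n=0$ and $q=d=r=1$.
\end{lem}

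\begin{proof}
Let $G_1,\dots,G_n$ be the total transforms on $\wt X$ of the exceptional curves
of the blow-ups. They have square $-1$ and are orthogonal to each other and to
$\eta^*\mathrm{Pic}(S)$. With $M=\eta_*L$ and $m_i=LG_i$ we have
$K=\eta^*K_S+\sum G_i$ and $L=\eta^*M-\sum m_iG_i$, hence
\[ M^2=1+\sum m_i^2,\qquad K_SM=-r-\sum m_i. \]
The divisor $dK_S+2M$ has degree $0$ on the fibres of $S\to B$, so
\[ 0=\tfrac14(dK_S+2M)^2
    =2(1-q)d^2-d\Bigl(r+\sum m_i\Bigr)+1+\sum m_i^2. \]
Rearranging gives \eqref{eq:key}:
\[ 1=rd+2(q-1)d^2+\sum_{i=1}^n m_i(d-m_i). \]

Let $F_i$ be the fibre of $a$ that contains $G_i$. The divisors $F$, $G_i$ and
$F_i-G_i$ are effective, the last one because $F_i$ is the total transform of a
divisor through the centre of the $i$-th blow-up. Their intersection numbers with
$K$ are $-2$, $-1$ and $-1$. By Lemma~\ref{lem:basic}, the integers $d$, $m_i$,
$d-m_i$ and $r$ are therefore positive. Since $q\ge1$, the identity forces
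$rd=1$, $q=1$ and $n=0$.
\end{proof}

\begin{lem}\label{lem:E}
If $q>0$, then $(X,\Delta)$ is of type $(E_+)$ or $(E_-)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}, we can apply Lemma~\ref{lem:scroll} to $(\wt X,L)$ with
$E=B$. Take $F=a^{-1}(x)$. Then \eqref{eq:bundle} gives $K\sim-2L+F$, so
$\wt\Delta\sim3L-F$.

If \eqref{eq:ext} does not split, then $(\wt X,L)\cong(S^2E,C_0)$ and $L$ is
ample. So $X=\wt X$ and $\Delta\sim3C_0-F$, which is type $(E_+)$.

If \eqref{eq:ext} splits, then $\wt X\cong\pp(\OO_E\oplus\OO_E(-x))$. The
quotient $\ke\to\OO_E$ has kernel $\OO_E(x)$, so it defines a section
$C_0\sim L-F$, with $LC_0=0$ and $C_0^2=-1$. As $L\sim C_0+F$ is positive on
every other irreducible curve, $\epsilon$ contracts exactly $C_0$. Thus
$\wt\Delta=\Delta_0+cC_0$, where $c\le1$ since the pair is lc, and
\[ 0\le\Delta_0C_0=(3L-F-cC_0)C_0=c-1. \]
So $c=1$, the curve $\Delta_0$ is disjoint from $C_0$, and
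$\Delta_0\sim2(C_0+F)$. In particular $\Delta$ misses the elliptic singular point
$\epsilon(C_0)$, so $K_X$ is Cartier there. This is type $(E_-)$.
\end{proof}

It remains to treat the plane and to collect the cases.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
If $\wt X\cong\pp^2$, then no curve is contracted, so $X=\pp^2$, $L$ is the class
of a line, $r=3$ and $\Delta$ is a quartic. A curve on a smooth surface gives an
lc pair only if it is reduced with at most nodes \cite[Thm.~4.15]{KM}, so the
pair is of type $(P)$. Otherwise Lemmas~\ref{lem:dP}--\ref{lem:E} show that $r=1$
and that the pair is of type $(dP)$, $(E_+)$ or $(E_-)$.

In every case $K_X$ and $\Delta$ are Cartier, and adjunction gives
$2p_a(\Delta)-2=(K_X+\Delta)\Delta=r+1$. Hence $p_a(\Delta)$ is as stated in
List~\ref{list}.
\end{proof}

\end{document}
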